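\documentclass[a4paper,11pt,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\cmin}{c_{\min}}
\newcommand{\dd}{\,\mathrm{d}}
\begin{document}

\title{A Sharp Capacity Threshold for Selfish Routing Over Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Roughgarden and Tardos showed that in static routing games a constant amount of
resource augmentation makes up for selfish behaviour. We determine how much extra
capacity is needed in the model of Koch and Skutella for flows over time, when
the supplies vary arbitrarily with time. For networks with one source, any number
of sinks and $m$ links of unit capacity, the threshold is a factor $\ln m$. The
total travel time of every Nash flow is within a constant of what a central planner
achieves with capacities divided by $(1+\varepsilon)\ln m$, and the constant tends
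to $1$ as $\varepsilon$ grows. If they are divided by only $(1-\varepsilon)\ln m$,
then deleting links can still improve a Nash flow by a factor $m^{\varepsilon/2}$.
The upper bound holds for arbitrary capacities, with $m$ replaced by the ratio of
the total to the smallest capacity, and it extends to the maximum latency when
there is one sink. Further, the threshold is not symmetric under transposition.
With one sink and many sources, the factor must be linear in the number of nodes.
Finally, we show that a linear factor suffices for all origin-destination patterns.
\end{abstract}

\section{Introduction}

The theory of static selfish routing has a general answer to the inefficiency of
equilibria. Roughgarden and Tardos \cite{RT} proved that, in every network, an
equilibrium costs no more than an optimal routing of twice the traffic. For the
M/M/1 delay functions of queueing theory, this says that doubling all capacities
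is at least as good as controlling all routes \cite{RA}. In particular, it is at
least as good as removing the links that cause Braess's paradox \cite{Braess}.

Static models cannot describe a rush hour, in which demand rises and falls and
queues form and dissolve. The standard model that can is the deterministic queueing
model of Vickrey \cite{Vickrey}. Koch and Skutella \cite{KS} characterized its
equilibria, the \emph{Nash flows over time}. Cominetti, Correa and Larr\'e
\cite{CCL} proved their existence for time-varying supplies and several
commodities, and Sering and Skutella \cite{SS} studied their structure in networks
with several terminals.

These equilibria can be very inefficient. Koch and Skutella showed that the amount
of flow delivered by a deadline may be below the optimum by a factor linear in the
size of the network. Macko, Larson and Steskal \cite{MLS} showed that removing one
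link from a network with $n$ nodes may improve the maximum latency by a factor
close to $n-1$. They also found that the paradox may disappear when the network is
transposed, and asked whether such asymmetry is inherent in flows over time. Their
conjectured characterization of the networks that admit the paradox was recently
proved by Chen, Deng and Wang \cite{CDW}.

The known efficiency guarantees for general networks concern one source, one sink
and a constant supply. Bhaskar, Fleischer and Anshelevich \cite{BFA} obtained
constant bounds after a leader has lowered capacities according to an optimal flow.
Correa, Cristi and Oosterwijk \cite{CCrO} bounded the ratio of completion times by
$e/(e-1)$, provided that the supply is lowered to the rate of an optimal flow.
Cominetti, Correa and Olver \cite{CCO} proved that queues stay bounded when the
supply does not exceed the minimum cut. Dahlmeier, Paschmanns, Ritter and
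Skorupinski \cite{DPRS} studied how to spend a budget on capacities so as to
minimize the travel time in the steady state. To our knowledge, no counterpart of
the theorem of Roughgarden and Tardos was known for time-varying supplies. (The
bicriteria Nash flows of \cite{OSS} are a different subject. There the
\emph{players} have two criteria.)

In this paper, we prove such a counterpart and show that it is sharp. We compare
a Nash flow with a planner who knows all future supplies, chooses all routes, and
may hold back and reorder traffic at will, but whose capacities are divided by
a \emph{capacity factor} $\gamma$. Let $R$ be the sum of all capacities divided by
the smallest one, and let
\[
K=1+\ln R .
\]
We will show that if all traffic has a common source and $\gamma>K$, then the total
travel time of every Nash flow is at most
\[
\frac{1+\eta}{(1-\eta)^3},\qquad\text{where }\eta=(K/\gamma)^{1/4},
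\]
times that of the planner. The network, the transit times, the number of sinks and
the supplies are arbitrary. All higher moments of the travel time obey a similar
bound. If there is also a common sink, the maximum latency, which is the social
cost used in \cite{MLS}, is at most $(\gamma+K)/(\gamma-K)$ times that of the
planner.

For total travel time, the logarithm is necessary, and so is its leading constant.
We construct networks with $m$ links of unit capacity, so that $R=m$, in which
a Nash flow loses a factor $m^{\delta/2}$ although $\gamma\ge(1-\delta)\ln m$.
The better flow is itself a Nash flow of a subnetwork. Thus Braess's paradox
persists, with a polynomial ratio, up to the threshold $\ln m$, and no constant
capacity factor can play the role that the factor $2$ plays in the static model.

We will also show that the asymmetry observed in \cite{MLS} governs the threshold.
With a common \emph{sink} instead of a common source, a capacity factor
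$\Omega(n)$ is needed, even when $R$ is polynomial in $n$. A factor $O(n)$
suffices for arbitrary sources and sinks.

Our upper bound studies the total volume of the queues that a particle would meet
on all links of the network. This quantity appears in the potential function of
\cite{CCO}, and the idea of bounding its growth by the logarithm of the derivative
of an arrival time comes from \cite{CCrO}. Those arguments accumulate the growth
from time zero and use that the supply is constant. The new step is to count only
the parts of the queues that lie beyond a given moment, and to charge them to the
particles that are still travelling at that moment. Each particle pays at most $K$,
whatever the supplies are.

\bigskip
The paper is organized as follows. Section~\ref{sec:model} defines the model and
the planner. Section~\ref{sec:upper} proves the upper bounds for a common source,
and Section~\ref{sec:lower} proves the matching lower bound.
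Section~\ref{sec:asym} treats networks with several sources.

\section{The Model}\label{sec:model}

We use the model of \cite{KS,MLS}, extended to several commodities and time-varying
supplies as in \cite{CCL}.

An \emph{instance} has a directed graph $G=(V,E)$ with $n$ nodes and $m$ links,
where parallel links are allowed. Each link $e$ has a capacity $c_e>0$ and a free
flow transit time $\tau_e\ge0$. We put
\[
\cmin=\min_{e\in E}c_e,\qquad R=\sum_{e\in E}\frac{c_e}{\cmin},\qquad K=1+\ln R .
\]
There are finitely many commodities. Commodity $i$ has a source $s_i$, a sink
$t_i\ne s_i$ that is reachable from $s_i$, and a \emph{supply}
$d_i:[0,\infty)\to[0,\infty)$. Supplies are integrable, have bounded support, and
do not all vanish almost everywhere. The \emph{particles} are the points
$p=(i,\theta,u)$ with $0\le u<d_i(\theta)$, and $\mu$ is the Lebesgue measure on
them. We call $r(p)=\theta$ the \emph{release time} of $p$, and $\mu(X)$ the
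\emph{volume} of a set $X$ of particles. All paths are simple, and all assignments
to particles are measurable.

In a \emph{flow over time}, each particle follows a path from its source to its
sink. It enters the first link at its release time, and each further link as soon
as it leaves the previous one. Let $F_e^+(\xi)$ and $F_e^-(\xi)$ be the volumes of
the particles that have entered and left $e$ by time $\xi$. These functions are
absolutely continuous. The \emph{waiting time} on $e$ is
\[
q_e(\xi)=\frac{F_e^+(\xi)-F_e^-(\xi+\tau_e)}{c_e}\ \ge\ 0 .
\]
For almost all $\xi$, the outflow rate of $e$ at time $\xi+\tau_e$ is at most $c_e$,
and it equals $c_e$ if $q_e(\xi)>0$. A particle that enters $e$ at time $\xi$ leaves
it at time
\[
T_e(\xi)=\xi+q_e(\xi)+\tau_e .
\]
The function $q_e$ falls at rate at most $1$. Hence $T_e$ is nondecreasing, and
the outflow rate of $e$ is $c_e$ almost everywhere on $[\xi+\tau_e,T_e(\xi))$.

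Fix a source $s$. For a node $v$ reachable from $s$, the \emph{label function}
$\ell_v(\theta)$ gives the earliest time at which $v$ can be reached by leaving $s$
at time $\theta$. It is the minimum, over the $s$-$v$-paths, of the composition of
the functions $T_e$ along the path. Label functions are therefore nondecreasing and
locally absolutely continuous. They satisfy $\ell_s(\theta)=\theta$ and
$\ell_w(\theta)\le T_e(\ell_v(\theta))$ for every link $e=vw$.

A flow over time is a \emph{Nash flow} if it uses only currently shortest paths.
That is, almost every particle $p$ reaches each node $v$ of its path at time
$\ell_v(r(p))$, where the labels are those of its own source. We write $D(p)$ for
the \emph{travel time} of $p$, its arrival time minus $r(p)$. The function $D$ is
bounded, because no queue holds more than the total volume. Our upper bounds apply
to every Nash flow. For lower bounds we follow the worst-case convention of
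\cite{MLS} and exhibit one.

\bigskip
We now describe the planner. Let $\gamma\ge1$. A \emph{$\gamma$-schedule} assigns to
each particle $p$ a path $P(p)$ from its source to its sink, and a \emph{service
time} $\xi_e(p)$ for each link $e$ of this path. The first service time is at least
$r(p)$. If $e'$ follows $e$ on the path, then $\xi_{e'}(p)\ge\xi_e(p)+\tau_e$.
For every link $e$ and every interval $I$ we require
\begin{equation}\label{eq:cap}
\mu\{p : e\in P(p),\ \xi_e(p)\in I\}\ \le\ \frac{c_e}{\gamma}\,|I| .
\end{equation}
The travel time of $p$ in the schedule is $L(p)=\xi_e(p)+\tau_e-r(p)$, where $e$ is
the last link of $P(p)$. Consequently,
\begin{equation}\label{eq:window}
\sum_{e\in P(p)}\tau_e\le L(p)
\qquad\text{and}\qquad
r(p)\le \xi_e(p)\le r(p)+L(p)\quad\text{for all }e\in P(p).
\end{equation}

Every flow over time in a subnetwork of $G$ with capacities $c_e/\gamma$ is
a $\gamma$-schedule, in which a particle is served when it leaves the queue.
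An upper bound against all $\gamma$-schedules thus limits both the price of anarchy
and Braess's paradox under the capacity factor $\gamma$. We measure travel times by
their norms with respect to $\mu$. So $\|D\|_1$ is the \emph{total travel time} and
$\|D\|_\infty$ is the \emph{maximum latency}.

\section{Upper Bound for a Common Source}\label{sec:upper}

In this section, all commodities have the same source $s$, and we fix a Nash flow.
We may assume that every node is reachable from $s$, since deleting the other nodes
does not increase $R$.

Let $h_P(\theta)$ be the rate at which particles that follow the path $P$ are
released at time $\theta$, and let $y_e(\theta)=\sum_{P\ni e}h_P(\theta)$. For a link
$e=vw$, define the interval
\[
J_e(\theta)=\bigl[\,\ell_v(\theta)+\tau_e,\ \ell_w(\theta)\,\bigr),
\]
which is empty if $\ell_w(\theta)\le\ell_v(\theta)+\tau_e$. It represents the delay
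that the queue of $e$ causes to a particle released at time $\theta$. The first
lemma collects relations that are standard for one commodity \cite{KS,CCL}. We
include the proof because we have many sinks.

\begin{lemma}\label{lem:thin}
For every link $e=vw$ we have $J_e(0)=\emptyset$, and the following hold for almost
all $\theta$.
\begin{enumerate}
\item[(a)] $y_e\le c_e\ell_w'$, with equality if $J_e\ne\emptyset$.
\item[(b)] If $y_e>0$, then $\ell_w\ge\ell_v+\tau_e$. If in addition
$J_e=\emptyset$, then $\ell_w'=\ell_v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost every particle $p$ that uses $e$ leaves it at time $\ell_w(r(p))$. The
function $\ell_w$ is nondecreasing, and no positive volume leaves $e$ at a single
instant. Hence
\begin{equation}\label{eq:cum}
\int_0^\theta y_e(\vartheta)\dd\vartheta=F_e^-(\ell_w(\theta)).
\end{equation}
The outflow rate is at most $c_e$, which gives the inequality in (a).

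Since $\ell_w\le T_e(\ell_v)$, the outflow rate is $c_e$ almost everywhere on
$J_e(\theta)$. As $F_e^-(\ell_w(0))=0$ by \eqref{eq:cum}, the interval $J_e(0)$ is
empty. Now let $J_e(\theta)\ne\emptyset$. For $\theta_1<\theta_2$ close to $\theta$,
continuity gives $[\ell_w(\theta_1),\ell_w(\theta_2))\subseteq J_e(\theta_2)$. So the
right side of \eqref{eq:cum} grows by $c_e(\ell_w(\theta_2)-\ell_w(\theta_1))$
between $\theta_1$ and $\theta_2$. This gives the equality in (a).

For almost all $\theta$ with $y_e>0$, the Nash condition gives
$\ell_w=T_e(\ell_v)\ge\ell_v+\tau_e$. If $J_e$ is empty, then
$\ell_w-\ell_v=\tau_e$. The derivative of an absolutely continuous function
vanishes almost everywhere on a level set, and (b) follows.\qed
\end{proof}

For $\xi\ge\theta\ge0$, define
\[
C(\theta,\xi)=\sum_{e\,:\,\xi\in J_e(\theta)}c_e
\qquad\text{and}\qquad
Z(\theta,\xi)=\int_\xi^\infty C(\theta,\zeta)\dd\zeta .
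\]
So $C(\theta,\xi)$ is the total capacity of the links that hold up a particle
released at $\theta$ at the moment $\xi$, and $Z(\theta,\xi)$ is the volume of the
queues that it would meet beyond that moment. Further, let
\[
N(\xi)=\mu\{p: r(p)\le\xi<r(p)+D(p)\}
\qquad\text{and}\qquad
M(\sigma)=\mu\{p: D(p)>\sigma\}.
\]

The same particle can contribute to $Z$ on every link of its path. The next lemma,
which is the core of the upper bound, shows that on average it contributes at most
$K$ times.

\begin{lemma}\label{lem:key}
For all $\xi\ge0$ and $\sigma\ge0$,
\[
Z(\xi,\xi)\le K\,N(\xi)
\qquad\text{and}\qquad
\int_0^\infty C(\theta,\theta+\sigma)\dd\theta\le K\,M(\sigma).
\]
\end{lemma}

\begin{proof}
Let $\varphi(\theta)$ be either the constant $\xi$, considered on $[0,\xi]$, or the
function $\theta+\sigma$, considered on $[0,\infty)$. In both cases
$\varphi(\theta)\ge\theta$. Let $U(\theta)$ be the sum of $h_P(\theta)$ over the
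paths $P$ whose last node $t$ has $\ell_t(\theta)>\varphi(\theta)$. We claim that,
for almost all $\theta$,
\begin{equation}\label{eq:diff}
\frac{\mathrm d}{\mathrm d\theta}Z(\theta,\varphi(\theta))
+\varphi'(\theta)\,C(\theta,\varphi(\theta))\ \le\ K\,U(\theta).
\end{equation}
This implies the lemma. Indeed, $Z(\theta,\varphi(\theta))$ is nonnegative and
locally absolutely continuous, and it vanishes at $\theta=0$ by
Lemma~\ref{lem:thin}. The integral of $U$ is $N(\xi)$ in the first case and
$M(\sigma)$ in the second.

To prove \eqref{eq:diff}, write $Z(\theta,\varphi(\theta))=\sum_e c_eg_e(\theta)$,
where for $e=vw$
\[
g_e=\max\bigl\{0,\ \ell_w-\max\{\ell_v+\tau_e,\varphi\}\bigr\}.
\]
Two absolutely continuous functions have the same derivative almost everywhere on
the set where they agree. Using this and Lemma~\ref{lem:thin}(a), the contribution
of $e$ to the left side of \eqref{eq:diff} is, for almost all $\theta$,
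\[
\Delta_e=
\begin{cases}
0 & \text{if } g_e=0,\\
c_e(\ell_w'-\varphi')+c_e\varphi'=y_e & \text{if } g_e>0
   \text{ and } \ell_v+\tau_e\le\varphi,\\
c_e(\ell_w'-\ell_v')=y_e-c_e\ell_v' & \text{if } g_e>0
   \text{ and } \ell_v+\tau_e>\varphi .
\end{cases}
\]
Fix such a $\theta$, at which Lemma~\ref{lem:thin} also holds. We always have
$\Delta_e\le y_e$, and $\Delta_e=0$ if $\ell_w\le\varphi$. So only links with
$y_e>0$ and $\ell_w>\varphi$ can contribute a positive amount. Call such a link
\emph{crossing} if $\ell_v\le\varphi$, and \emph{late} otherwise.

Consider a path $P$ with $h_P>0$. Its labels start at $\theta\le\varphi$ and do not
decrease, by Lemma~\ref{lem:thin}(b). If $P$ is not counted in $U$, it has no
crossing or late link. Otherwise it has exactly one crossing link, and its late
links are the links after that one. Therefore
\begin{equation}\label{eq:cross}
\sum_{e\text{ crossing}}y_e=U,\qquad\text{and}\qquad
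y_e\le U\quad\text{for every late link }e .
\end{equation}
If $U=0$ we are done, so let $U>0$. The crossing links contribute at most $U$. It
remains to show that the late links contribute at most $U\ln R$.

Let $e=vw$ be late. Both $v$ and $w$ are heads of links that carry flow, so
$\ell_v'>0$ and $\ell_w'>0$ by Lemma~\ref{lem:thin}(a). We have
\begin{equation}\label{eq:log}
\Delta_e\ \le\ y_e\ln\frac{\ell_w'}{\ell_v'} .
\end{equation}
If $J_e$ is empty, both sides are zero by Lemma~\ref{lem:thin}(b). Otherwise
$\Delta_e=y_e(1-\ell_v'/\ell_w')$, and we use $1-x\le\ln(1/x)$.

Take a path $P$ with $h_P>0$ that is counted in $U$. Let $e=vw$ be its crossing
link and $t$ its last node. Along $P$, the logarithms in \eqref{eq:log} add up to
$\ln(\ell_t'/\ell_w')$. Across a late link $f$, the derivative of the label either
stays the same or becomes $y_f/c_f\le U/\cmin$. Hence
$\ell_t'\le\max\{\ell_w',U/\cmin\}$. Since $\ell_w'\ge y_e/c_e$, we get
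\[
\frac{\ell_t'}{\ell_w'}\ \le\ \max\Bigl\{1,\ \frac{Uc_e}{\cmin\,y_e}\Bigr\}
\ =\ \frac{Uc_e}{\cmin\,y_e},
\]
where the equality uses $y_e\le U$ and $c_e\ge\cmin$. Now we sum \eqref{eq:log}
path by path and group the paths by their crossing links. By \eqref{eq:cross} and
the concavity of the logarithm,
\[
\sum_{f\text{ late}}\Delta_f
\ \le\ U\sum_{e\text{ crossing}}\frac{y_e}{U}\ln\frac{Uc_e}{\cmin\,y_e}
\ \le\ U\ln\sum_{e\text{ crossing}}\frac{c_e}{\cmin}
\ \le\ U\ln R .
\]
This proves \eqref{eq:diff}.\qed
\end{proof}

For the rest of the section, fix a $\gamma$-schedule with travel times $L$. If the
planner can deliver many particles quickly, while their sinks are reached late in
the Nash flow, then a lot of capacity must be blocked by queues.

\begin{lemma}\label{lem:block}
Let $\xi\ge\theta\ge0$ and $S,T,\lambda\ge0$. Let $X$ be a set of particles released
within an interval of length $T$. Suppose that each $p\in X$ has $L(p)\le\lambda$,
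and that its sink $t$ has $\ell_t(\theta)\ge\xi+S$. Then
\[
(S-\lambda)\,\mu(X)\ \le\ \frac{T+\lambda}{\gamma}
\int_\xi^{\xi+S}C(\theta,\zeta)\dd\zeta .
\]
\end{lemma}

\begin{proof}
Let $p\in X$ and $\zeta\in[\xi,\xi+S)$. The labels at time $\theta$ along $P(p)$
start at $\theta\le\zeta$ and end above $\zeta$. So some link $e=vw$ of $P(p)$ has
$\ell_v(\theta)\le\zeta<\ell_w(\theta)$. Then $\zeta$ lies in
$[\ell_v(\theta),\ell_v(\theta)+\tau_e)$ or in $J_e(\theta)$. By \eqref{eq:window},
the intervals of the first kind have total length at most $\lambda$. Thus
\[
S-\lambda\ \le\ \sum_{e\in P(p)}\bigl|J_e(\theta)\cap[\xi,\xi+S)\bigr| .
\]
By \eqref{eq:window} again, all service times of the particles of $X$ lie in one
interval of length $T+\lambda$. By \eqref{eq:cap}, those that use a given link $e$
have volume at most $c_e(T+\lambda)/\gamma$. Integrating the last inequality over
$X$ gives the claim.\qed
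\end{proof}

Together, the two lemmas compare the distributions of $D$ and $L$.

\begin{lemma}\label{lem:tail}
For all $\sigma,\lambda\ge0$ and $T>0$,
\[
\mu\{p: L(p)\le\lambda,\ D(p)>\sigma+\lambda+2T\}
\ \le\ \frac K\gamma\Bigl(1+\frac\lambda T\Bigr)^2M(\sigma).
\]
\end{lemma}

\begin{proof}
Let $X$ be the set on the left, without the null set of particles that violate the
Nash condition. For $\theta\ge0$, let $X_\theta$ consist of the particles of $X$
released in $[\theta-T,\theta]$. If $p\in X_\theta$ has sink $t$, then
\[
\ell_t(\theta)\ge\ell_t(r(p))=r(p)+D(p)>\theta+\sigma+\lambda+T .
\]
Lemma~\ref{lem:block} with $\xi=\theta+\sigma$ and $S=\lambda+T$ gives
\[
T\,\mu(X_\theta)\ \le\ \frac{T+\lambda}{\gamma}
\int_\sigma^{\sigma+\lambda+T}C(\theta,\theta+\sigma')\dd\sigma' .
\]
We integrate over $\theta\ge0$. Each particle of $X$ belongs to $X_\theta$ for an
interval of length $T$, so the left side becomes $T^2\mu(X)$. By
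Lemma~\ref{lem:key}, and since $M$ is nonincreasing, the right side becomes at most
$(T+\lambda)^2KM(\sigma)/\gamma$.\qed
\end{proof}

We pass from this inequality to norms by the good-$\lambda$ method of Burkholder and
Gundy \cite{BG}.

\begin{theorem}[Upper bound for a common source]\label{thm:main}
Consider an instance with a common source. Let $\gamma>K$ and
$\eta=(K/\gamma)^{1/4}$. For every Nash flow, every $\gamma$-schedule and every real
$k\ge1$,
\[
\|D\|_k\ \le\ k\,\frac{1+\eta}{(1-\eta)^3}\,\|L\|_k .
\]
\end{theorem}

\begin{proof}
Put
\[
b=\frac{\eta}{1-\eta},\qquad A=\frac{1+2b}{1-\eta^{1/k}},\qquad a=\eta^{1/k}A .
\]
Then $A=a+1+2b$ and $(K/\gamma)(1+1/b)^2=\eta^2$. For $\lambda>0$,
Lemma~\ref{lem:tail} with $\sigma=a\lambda$ and $T=b\lambda$ yields
\[
\mu\{D>A\lambda\}\ \le\ \mu\{L>\lambda\}+\eta^2\,\mu\{D>a\lambda\}.
\]
Multiply by $k\lambda^{k-1}$ and integrate over $\lambda>0$. This gives
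\[
A^{-k}\|D\|_k^k\ \le\ \|L\|_k^k+\eta^2a^{-k}\|D\|_k^k
\ =\ \|L\|_k^k+\eta A^{-k}\|D\|_k^k .
\]
Since $\|D\|_k$ is finite, we obtain $\|D\|_k\le A(1-\eta)^{-1/k}\|L\|_k$. Finally,
$1+2b=(1+\eta)/(1-\eta)$ and $1-\eta^{1/k}\ge(1-\eta)/k$. So
$A\le k(1+\eta)/(1-\eta)^2$, and the theorem follows.\qed
\end{proof}

For the total travel time and $\gamma=(1+\varepsilon)K$ with $0<\varepsilon\le1$,
the ratio is $O(\varepsilon^{-3})$. It tends to $1$ as $\gamma/K\to\infty$. With
a single sink, we can also bound the latency of the worst-off particle.

\begin{theorem}[Upper bound for the maximum latency]\label{thm:max}
Consider an instance with one source and one sink, and let $\gamma>K$. For every
Nash flow and every $\gamma$-schedule,
\[
\|D\|_\infty\ \le\ \frac{\gamma+K}{\gamma-K}\,\|L\|_\infty .
\]
\end{theorem}

\begin{proof}
Let $t$ be the sink, $T=\|D\|_\infty$ and $\lambda=\|L\|_\infty$. We may assume that
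$T>0$ and $\lambda<\infty$. Choose an interval of length $T$ in which the released
volume is largest. Let $X$ be the set of particles released in it that have
$L(p)\le\lambda$, which excludes only a null set. Then $\mu(X)>0$.

Almost every particle that is in the network at a time $\theta$ was released in
$[\theta-T,\theta]$. Hence $N(\theta)\le\mu(X)$ for all $\theta$. We apply
Lemma~\ref{lem:block} with $\xi=\theta$ and $S=\ell_t(\theta)-\theta$, and then
Lemma~\ref{lem:key}:
\[
(\ell_t(\theta)-\theta-\lambda)\,\mu(X)
\ \le\ \frac{T+\lambda}{\gamma}\,Z(\theta,\theta)
\ \le\ \frac K\gamma\,(T+\lambda)\,\mu(X).
\]
As this holds for every $\theta$, we get $T-\lambda\le(K/\gamma)(T+\lambda)$.\qed
\end{proof}

\section{Lower Bound on the Capacity Factor}\label{sec:lower}

In this section, we show that Theorem~\ref{thm:main} fails badly just below its
threshold. The network contains many disjoint short paths, which we call
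\emph{lanes}. Their total capacity is $\gamma$ times the supply. The Nash flow runs
\emph{across} the lanes, through links of decreasing capacity, and leaves a queue in
each of them. These queues make the lanes useless for the particles released next,
which therefore cross the lanes again, further downstream and still later.

\bigskip
Let $\beta>1$ be real, and let $B$, $H$ and $Q$ be positive integers. The network has
\emph{layers} $k=0,1,\dots,\kappa$, where $\kappa=BH$. Put $\nu_0=1$ and
$a_0=\beta B$. For $k=jB+j'$ with $0\le j<H$ and $1\le j'\le B$, put
\[
\nu_k=2^j\qquad\text{and}\qquad a_k=\beta\,2^j(B+j').
\]
Let $W=2\beta B$ and $\Lambda=(\kappa+1)W$. Then $\nu_{k-1}$ divides $\nu_k$, and
\begin{equation}\label{eq:a}
a_k-a_{k-1}=\beta\nu_k\quad(k\ge1),\qquad\qquad
\frac{a_k}{\nu_k}\le W\quad(k\ge0).
\end{equation}
The capacity factor will be
\begin{equation}\label{eq:gamma}
\gamma=\sum_{k=1}^{\kappa}\frac{\nu_k}{a_k}
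=\frac H\beta\sum_{j'=1}^{B}\frac1{B+j'}\ \le\ H .
\end{equation}
We take $H$ so large that $\gamma\ge1$.

A \emph{cell} is a triple $g=(i,k,x)$ of integers, with \emph{round} $0\le i<Q$, layer
$0\le k\le\kappa$, and $0\le x<\nu_k$. Its \emph{window} is the interval
\[
[\alpha_g,\omega_g)=\Bigl[\,i+\frac{x}{\nu_k},\ i+\frac{x+1}{\nu_k}\Bigr).
\]
For $k\ge1$, the \emph{parent} $g'$ of $g$ is the cell of layer $k-1$ whose window
contains that of $g$. Each cell has a node $w_g$. Each cell of layer $k\ge1$ also has
a node $v_g$, and each cell of layer $\kappa$ has a sink $t_g$. There are two more
nodes, the source $s$ and a \emph{hub} $z$. The links are listed in
Table~\ref{tab:links}.

\begin{table}[ht]
\caption{The links of the network, where $g=(i,k,x)$.}\label{tab:links}
\centering
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{lllll}
\hline
Type & Link & Present if & Capacity & Free flow transit time\\
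\hline
root   & $s\to w_g$      & $k=0$      & $1/a_0$      & $(\beta-1)i$\\
feeder & $w_{g'}\to v_g$ & $k\ge1$    & $1/a_{k-1}$
       & $W-a_{k-1}(\alpha_g-\alpha_{g'})$\\
cell   & $v_g\to w_g$    & $k\ge1$    & $1/a_k$      & $0$\\
exit   & $w_g\to t_g$    & $k=\kappa$ & $1/a_\kappa$ & $0$\\
\hline
lane   & $s\to v_g$             & $k\ge1$, $i=0$   & $1/a_k$ & $\Lambda$\\
lane   & $w_{(i-1,k,x)}\to v_g$ & $k\ge1$, $i\ge1$ & $1/a_k$ & $0$\\
lane   & $w_g\to z$             & $k\ge1$, $i=Q-1$ & $1/a_k$ & $0$\\
hub    & $z\to t_g$             & $k=\kappa$       & $H/a_\kappa$ & $\Lambda$\\
\hline
\end{tabular}
\end{table}

The transit times of the feeders are nonnegative by \eqref{eq:a}, because
$\alpha_g-\alpha_{g'}<1/\nu_{k-1}$. The network is acyclic, as one sees by ordering
the cells by round and then by layer. For each $k\ge1$ and each $x$, the lane links
and cell links of the cells $(i,k,x)$, $0\le i<Q$, form an $s$-$z$-path. This is
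a lane. Different lanes share only $s$ and $z$.

Particles are released at $s$ at rate $1$ during $[0,Q)$. Those released in the
window of a cell $g$ of layer $\kappa$ have the sink $t_g$. The root, feeder, cell
and exit links form a tree directed away from $s$. We call the $s$-$t_g$-path in
this tree the \emph{tree path} of these particles.

\begin{lemma}\label{lem:bad}
Sending every particle along its tree path gives a Nash flow. Its total travel time
is at least $(\beta-1)Q(Q-1)/2$.
\end{lemma}

\begin{proof}
For $g=(i,k,x)$, let $b_g=\beta i+kW$. The nodes of $g$ are visited exactly by the
particles released in its window. We claim that a particle released at
$\theta\in[\alpha_g,\omega_g)$ reaches
\begin{equation}\label{eq:times}
v_g\ \text{ at time }\ b_g+a_{k-1}(\theta-\alpha_g)
\qquad\text{and}\qquad
w_g\ \text{ at time }\ b_g+a_k(\theta-\alpha_g).
\end{equation}
This follows by induction on $k$. The root link of round $i$ receives flow at rate
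$1>1/a_0$ from time $i$ on. So the particle leaves its queue at time
$i+a_0(\theta-i)$ and reaches its head at time $\beta i+a_0(\theta-i)$. The feeder of
$g$ receives flow at rate $1/a_{k-1}$, which is its capacity. It has no queue, and
its transit time turns the arrival time at $w_{g'}$ into the stated time at $v_g$.
The cell link then receives flow at rate $1/a_{k-1}>1/a_k$ from time $b_g$ on, and
passes it at rate $1/a_k$. This proves \eqref{eq:times}. Exit links have no queue.

Every particle of round $i$ spends at least $(\beta-1)i$ on its root link, which
gives the bound on the total travel time. It remains to check the Nash condition.

Fix a release time $\theta\in[0,Q)$. Call a cell $g$ \emph{open} if
$\alpha_g\le\theta$. For an open cell, let $\theta_g=\min\{\theta,\omega_g\}$ and
\[
\pi(v_g)=b_g+a_{k-1}(\theta_g-\alpha_g),\qquad
\pi(w_g)=b_g+a_k(\theta_g-\alpha_g).
\]
Every link that enters a node of an open cell starts at $s$ or at a node of an open
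cell. We show that the labels at time $\theta$ are at least $\pi$ on these nodes. We
use induction along a topological order and check each type of entering link.
\begin{itemize}
\item \emph{Root and cell links.} By \eqref{eq:times} and continuity, entering the
root link of $g$ at time $\theta_g$, or its cell link at time $\pi(v_g)$, leads to
$w_g$ at time $\pi(w_g)$. Entering later cannot lead there earlier.
\item \emph{Feeders.} We have $\theta_{g'}\ge\theta_g$. Adding the transit time of
the feeder to $\pi(w_{g'})$ gives
$b_g+a_{k-1}(\theta_{g'}-\alpha_g)\ge\pi(v_g)$.
\item \emph{Lane links from $s$.} Here $g$ is in round $0$, and
$\pi(v_g)\le kW+W\le\Lambda$ by \eqref{eq:a}.
\item \emph{Lane links from the previous round.} Let $g=(i,k,x)$ be open and
$g^-=(i-1,k,x)$. The window of $g^-$ has ended by time $\theta$. So \eqref{eq:a}
gives
\[
\pi(w_{g^-})=b_g-\beta+\frac{a_k}{\nu_k}=b_g+\frac{a_{k-1}}{\nu_k}\ge\pi(v_g).
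\]
\end{itemize}
The particle released at $\theta$ reaches the nodes of its own cells exactly at the
times $\pi$, and hence as early as possible.

The only other way to its sink is through the hub. Let $i=\lfloor\theta\rfloor$. We
claim that $\ell_z(\theta)\ge\beta i$, which is clear for $i=0$. For $i\ge1$, every
path to $z$ visits a cell of round $i$ or later. It enters the first such cell in
one of two ways. If it uses a root link, it arrives no earlier than
$\theta+(\beta-1)i\ge\beta i$. Otherwise it uses a lane link from a cell of round
$i-1$. That cell is open and has layer at least $1$, so the path arrives no earlier
than $\beta(i-1)+W\ge\beta i$. This proves the claim. A path through the hub thus
reaches the sink no earlier than $\beta i+\Lambda$. By \eqref{eq:times} and
\eqref{eq:a}, the tree path reaches it by time
$\beta i+\kappa W+W=\beta i+\Lambda$.\qed
\end{proof}

\begin{lemma}\label{lem:good}
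Delete the root, feeder and exit links, and divide all remaining capacities by
$\gamma$. The resulting instance has a Nash flow in which every travel time is at
most $3\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:gamma}, the reduced capacities of the lanes add up to $1$. Split the
supply among the lanes in proportion to their capacities. No queue forms on them,
and a particle released at $\theta$ reaches all nodes of its lane after $s$ at time
$\theta+\Lambda$, which is the earliest possible. From $z$ it has only one link to
its sink. So this is a Nash flow. The hub link has reduced capacity
$H/(\gamma a_\kappa)\ge1/a_\kappa$ and carries a total volume of $1/\nu_\kappa$. Its
waiting time is therefore at most $W$, and the travel time is at most
$2\Lambda+W\le3\Lambda$.\qed
\end{proof}

It remains to choose the parameters and to pass to unit capacities.

\begin{theorem}[Lower bound for a common source]\label{thm:lower}
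Let $0<\delta<1$. For arbitrarily large $m$, there are a number
$\gamma\ge(1-\delta)\ln m$ and an instance with a common source, on an acyclic
network with $m$ links of unit capacity, with the following property. The instance
has a Nash flow with travel times $D$, and a subnetwork with capacities $1/\gamma$
has a Nash flow with travel times $L$, such that
\[
\|D\|_1\ \ge\ m^{\delta/2}\,\|L\|_1 .
\]
\end{theorem}

\begin{proof}
The sum $\sum_{j'=1}^B1/(B+j')$ tends to $\ln2$ as $B\to\infty$. So we can fix
$\beta>1$ and $B$ such that \eqref{eq:gamma} gives $\gamma\ge(1-\delta/4)H\ln2$ for
all $H$. Define $\chi>0$ by $\chi/(1+\chi)=2\delta/3$, put
$Q=\lceil2^{\chi H}\rceil$, and let $H\to\infty$. The implied constants below depend
only on $\delta$.

All capacities in Table~\ref{tab:links} are integer multiples of
$c_0=1/(\beta\,2^H(2B)!)$. Replace each link by parallel links of capacity $c_0$,
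and split its flow evenly among them. Then multiply all capacities and supplies by
$1/c_0$. Neither step changes any waiting time, so both flows remain Nash flows.

Before this replacement, the lane and cell links have total capacity
$(2Q+1)\gamma$. The feeders have total capacity at most $2Q\gamma$, since
$a_k\le2a_{k-1}$. The root and exit links have total capacity at most $2Q$, and the
hub links have total capacity $QH/W$. The sum is $\Theta(QH)$, so
$m=\Theta(QH2^H)$. It follows that
\[
H\ln2=\bigl(1-\tfrac{2\delta}{3}+o(1)\bigr)\ln m
\qquad\text{and}\qquad Q=m^{2\delta/3+o(1)} .
\]
Since $(1-\delta/4)(1-2\delta/3)>1-\delta$, we have $\gamma\ge(1-\delta)\ln m$ for
large $H$. By Lemmas~\ref{lem:bad} and~\ref{lem:good}, and since $\Lambda=O(H)$,
\[
\frac{\|D\|_1}{\|L\|_1}\ \ge\ \frac{(\beta-1)(Q-1)}{6\Lambda}
\ =\ m^{2\delta/3-o(1)} .
\]
This exceeds $m^{\delta/2}$ for large $H$.\qed
\end{proof}

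The example does not rely on a peak in the total supply, which is constant on
$[0,Q)$. Only the sink changes with time. For unit capacities we have $K=1+\ln m$,
so Theorems~\ref{thm:main} and~\ref{thm:lower} give the following.

\begin{corollary}[The threshold]\label{cor:threshold}
Let $0<\varepsilon<1$, and consider instances with a common source and $m$ links of
unit capacity. For $\gamma=(1+\varepsilon)\ln m$ and large $m$, every Nash flow has
total travel time within a factor $O(\varepsilon^{-3})$ of every $\gamma$-schedule.
For $\gamma=(1-\varepsilon)\ln m$ and infinitely many $m$, the ratio can be
$m^{\varepsilon/2}$ or more.
\end{corollary}

\section{Asymmetry of the Capacity Factor}\label{sec:asym}

The \emph{transpose} of an instance is obtained by reversing all links and
exchanging the source and the sink of each commodity. It has the same value of $R$.
In the static model, this operation changes neither the cost of an equilibrium nor
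the optimal cost. We will now show that for flows over time it can change the
required capacity factor from logarithmic to linear.

For positive integers $k$ and $\gamma$, we define an instance $\mathcal B_{k,\gamma}$
with $2k+1$ nodes. It has a path $v_0v_1\dots v_k$, whose links $e_i=v_iv_{i+1}$ have
capacity $1$ and transit time $0$. The common sink is $v_k$. For each $0\le i<k$
there is a source $o_i$ with two links:
\begin{itemize}
\item a \emph{ramp} $o_iv_i$, with capacity $4\gamma$ and transit time $0$;
\item a \emph{bypass} $o_iv_k$, with capacity $\gamma$ and transit time $1$.
\end{itemize}
Thus $R\le6k\gamma$. The \emph{through traffic} is released at $v_0$ at rate
$1/\gamma$ during $[0,k/2]$. The \emph{local traffic} of $o_i$ is released at rate
$4\gamma-1$ during $[i,\,i+1/(4\gamma)]$, so its volume is $1-1/(4\gamma)$.

\begin{lemma}\label{lem:sink}
The instance $\mathcal B_{k,\gamma}$ has a Nash flow with travel times $D$, and
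a subnetwork with capacities divided by $\gamma$ has a Nash flow with travel times
$L$, such that
\[
\|D\|_1\ge\frac{k}{16\gamma}\,\|L\|_1
\qquad\text{and}\qquad
\|D\|_\infty\ge\frac k4\,\|L\|_\infty .
\]
\end{lemma}

\begin{proof}
Send all local traffic over the ramps, which have no queues. Apart from the traffic
of its ramp, the link $e_i$ receives flow at rate at most $1$. So it has no queue up
to time $i$. During $[i,i+1/(4\gamma)]$ it receives flow at rate at most $4\gamma$.
A particle that enters it at a time $\xi$ in this interval therefore leaves it by
time $i+4\gamma(\xi-i)\le i+1$. No later link has a queue up to time $i+1$. Hence all
local traffic of $o_i$ arrives by time $i+1$, and the bypass would not be faster.
There is no other choice of route, so this is a Nash flow.

All flow reaches the sink over $e_{k-1}$, which delivers a volume of at most $k$ by
time $k$. The local traffic accounts for $k-k/(4\gamma)$ of it. The through traffic
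has volume $k/(2\gamma)$, so a part of volume at least $k/(4\gamma)$ arrives after
time $k$. Each of these particles has travel time at least $k/2$. Therefore
$\|D\|_1\ge k^2/(8\gamma)$ and $\|D\|_\infty\ge k/2$.

Now delete the ramps and divide the capacities by $\gamma$. Each particle has only
one path. The through traffic meets no queue and has travel time $0$. Each bypass
has capacity $1$ and carries a volume below $1$, so the local traffic has travel time
at most $2$. Hence $\|L\|_1\le2k$ and $\|L\|_\infty\le2$.\qed
\end{proof}

The transpose of $\mathcal B_{k,\gamma}$ has the common source $v_k$ and satisfies
$K\le1+\ln(6k\gamma)$. So Theorem~\ref{thm:main} and Lemma~\ref{lem:sink} give the
following theorem.

\begin{theorem}[Asymmetry of the capacity factor]\label{thm:asym}
Let $\gamma=\gamma(k)$ be integers with $\gamma/\ln k\to\infty$ and $\gamma/k\to0$.
On $\mathcal B_{k,\gamma}$, the ratio between the total travel time of the worst
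Nash flow and that of a $\gamma$-schedule can be $\Omega(k/\gamma)$, which is
unbounded. On the transpose, with any supplies, this ratio is at most $1+o(1)$.
\end{theorem}

Finally, we show that the linear factor of Lemma~\ref{lem:sink} is the worst that
can happen. A similar scale is known from adversarial queueing, where greedy
protocols are stable at loads below roughly the inverse of the path length
\cite{LPR}. Our proof is a covering argument of Hardy--Littlewood type.

\begin{theorem}[Upper bound for arbitrary sources and sinks]\label{thm:general}
Consider any instance with $n$ nodes, and let $\gamma>40n$. For every Nash flow and
every $\gamma$-schedule,
\[
\|D\|_1\ \le\ \frac{\|L\|_1}{1-\sqrt{40n/\gamma}} .
\]
\end{theorem}

\begin{proof}
Let $\varepsilon=\sqrt{10n/\gamma}<1/2$. Extend the waiting times $q_e$ of the Nash
flow by zero to negative times, and define
\[
q_e^*(\xi)=\sup\Bigl\{q_e(\zeta) : |\xi-\zeta|<\frac n\varepsilon\,q_e(\zeta)\Bigr\},
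\]
where the supremum of the empty set is $0$. We first show that
\begin{equation}\label{eq:maximal}
\int q_e^*(\xi)\dd\xi\ \le\ \frac{10n}{\varepsilon}\int q_e(\xi)\dd\xi .
\end{equation}
Let $a>0$. The set $\{q_e^*>a\}$ is open. For each $\xi$ in it, there is a $\zeta$
with $q_e(\zeta)>a$ and $|\xi-\zeta|<(n/\varepsilon)q_e(\zeta)$. Let $I$ be the
component of the open set $\{q_e>a/2\}$ that contains $\zeta$. Since $q_e$ falls at
rate at most $1$, we have $|I|\ge q_e(\zeta)/2$. So $\xi$ is within distance
$2(n/\varepsilon)|I|$ of $I$. Summing over the components,
\[
|\{q_e^*>a\}|\ \le\ \Bigl(1+\frac{4n}{\varepsilon}\Bigr)|\{q_e>a/2\}|
\ \le\ \frac{5n}{\varepsilon}\,|\{q_e>a/2\}| .
\]
Integrating over $a$ gives \eqref{eq:maximal}.

Next, we claim that almost every particle $p$ satisfies
\begin{equation}\label{eq:particle}
(1-\varepsilon)D(p)\ \le\ L(p)+\sum_{e\in P(p)}q_e^*(\xi_e(p)).
\end{equation}
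This is clear if $D(p)\le L(p)$, so let $D(p)>L(p)$. Suppose that $p$ followed the
planner's path $P(p)$ through the queues of the Nash flow, and let $\zeta_e$ be the
time at which it would enter $e$. By the Nash condition, it would not arrive before
$r(p)+D(p)$. Let $P'$ be the set of links of $P(p)$ with $\zeta_e<r(p)+D(p)$. Then
$p$ would leave the last of them no earlier than $r(p)+D(p)$. With
\eqref{eq:window}, this gives
\[
D(p)\ \le\ L(p)+\sum_{e\in P'}q_e(\zeta_e).
\]
The terms with $q_e(\zeta_e)\le\varepsilon D(p)/n$ add up to at most
$\varepsilon D(p)$. For any other term, both $\zeta_e$ and $\xi_e(p)$ lie in
$[r(p),r(p)+D(p)]$. So $|\xi_e(p)-\zeta_e|\le D(p)<(n/\varepsilon)q_e(\zeta_e)$, and
hence $q_e(\zeta_e)\le q_e^*(\xi_e(p))$. This proves \eqref{eq:particle}.

We integrate \eqref{eq:particle} over all particles and use \eqref{eq:cap} and
\eqref{eq:maximal}:
\[
(1-\varepsilon)\|D\|_1
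\ \le\ \|L\|_1+\sum_{e\in E}\frac{c_e}{\gamma}\int q_e^*(\xi)\dd\xi
\ \le\ \|L\|_1+\frac{10n}{\varepsilon\gamma}\sum_{e\in E}\int c_eq_e(\xi)\dd\xi .
\]
Here $c_eq_e(\xi)$ is the volume in the queue of $e$ at time $\xi$. So the last sum
is the total waiting time of the Nash flow, which is at most $\|D\|_1$. As
$10n/(\varepsilon\gamma)=\varepsilon$, we conclude that
$(1-2\varepsilon)\|D\|_1\le\|L\|_1$.\qed
\end{proof}

\section{Conclusion}

We have determined how much capacity compensates for selfish routing over time,
measured by total travel time and for arbitrary supplies. With a common source, the
threshold is $(1+o(1))\ln R$. With a common sink, or with arbitrary sources and
sinks, it is $\Theta(n)$. Both lower bounds are instances of Braess's paradox.

The threshold $\ln R$ is attained by networks with unit capacities. When the
capacities are spread over an exponential range, however, Theorem~\ref{thm:main} may
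be no better than Theorem~\ref{thm:general}. Does a capacity factor polylogarithmic
in $m$ suffice for a common source, whatever the capacities and supplies are?

Our lower bound for a common source uses many sinks, so it does not show that
Theorem~\ref{thm:max} is tight. With one source and one sink, can a Nash flow suffer
long delays even though the supply never exceeds a small fraction of what the short
paths can carry?

Finally, all queues in our model have unlimited room. Does a logarithmic capacity
factor still suffice when queues spill back onto the preceding links?

\end{document}
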